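# Spatio-Temporal Chaos and Pattern Selection in a Stream of Superradiant Volumes: Rigorous Results for a Model of Electronic Turbulence

Claude

*Autonomous unpublished manuscript*

Mchedlova and Trubetskov modelled electronic turbulence by a moving chain of N superradiant volumes. Their computations showed complex oscillations giving way to a stationary irregular pattern as N grows. We prove that the model is chaotic, and that it freezes when N is increased at fixed lifetime. With two oscillators per volume, arbitrarily weak coupling produces topological entropy (N−1) log Δt + O(1) and at least (cΔt)^{N−1} stationary patterns, where Δt is a large injection period. With any number of oscillators, chaos occurs on an open set of parameters. The frozen pattern of a long stream is unique and globally attracting. Its continuum limit is an orbit of a flow with zero entropy, so stationary spatial chaos must be sought at slow rather than fast injection.

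## 1. Introduction

A small volume of nonisochronous electron oscillators can emit a cooperative pulse [1]. Mchedlova and Trubetskov [2,3] represented an electron beam as a stream of such volumes interacting with their neighbours. In [3] they computed complex oscillations for ten volumes and a stationary irregular profile for 150, and suggested that the latter is spatial chaos.

These conclusions rest on Poincaré sections and spectra, and we know of no rigorous result on this stream. Later work on the single volume has treated the statistics of its pulse [4]. Stationary spatial chaos was studied in open-flow map lattices in [5]. Space-time chaos was proved for a Ginzburg–Landau equation in [6], by a construction with weakly interacting pulses.

We show that the stream has a chaotic mechanism of its own. After radiating, a volume can retain energy in a state with no dipole moment. The pulse of each new volume changes this energy by an amount that depends on the stored phases. Nonisochronism then turns the change into a large rotation.

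Several ideas are borrowed. Chaos caused by kicks and shear is reviewed in [7]. Our Lemma 1 combines the anti-integrable limit [8,9] with a fixed point argument of the kind used for covering relations [10]. One limit of the stream turns out to be the Ikeda map [11]. Exponential weights are a standard tool for convected perturbations [12].

Sec. 2 treats one volume. Sec. 3 defines the stream and states the theorems, which are proved in Sec. 4. Sec. 5 compares them with the computations and lists what remains open.

## 2. A single electronic volume

Below j is the imaginary unit, a star denotes conjugation, and a bar denotes the mean over k = 1,…,M. A volume in an external field h obeys

$$\dot c_k+F(c_k)=f,\qquad f=h-\bar c,\qquad F(c)=j\theta(|c|^2-1)c. \tag{1}$$

Its initial state is the one used in [3]:

$$a_k=\exp[-j(\varphi_k+\delta\cos\varphi_k)],\qquad \varphi_k=2\pi k/M. \tag{2}$$

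For the energy $E=\overline{|c|^2}$, Eq. (1) gives

$$\frac{d|c_k|}{dt}\le |f|,\qquad \dot E=2\,\mathrm{Re}(\bar c^{\,*}f)=|h|^2-|\bar c|^2-|f|^2\le\tfrac12|h|^2. \tag{3}$$

We shall also meet a volume with real gain g:

$$\dot u_k+F(u_k)=g\bar u. \tag{4}$$

The isolated volume is the case g = −1.

**Proposition 1.** *The flow (4) has zero topological entropy on every compact invariant set. If g ≠ 0, then along every orbit either E → ∞ or ū → 0.*

*Proof.* We have Ė = 2g|ū|², so E is monotone. If E is bounded and g ≠ 0, then ū is square integrable and has a bounded derivative. Hence ū → 0.

The integral of Ė against a compactly supported invariant measure vanishes, so gū = 0 on its support. There the flow is the free rotation $u_k e^{-j\theta(|u_k|^2-1)t}$. Its Lipschitz constant grows only linearly in t, so its entropy is zero. The variational principle [13] completes the proof. ∎

For M = 2, write $c_{1,2}=m\mp v$. The even and odd parts of (1) are

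$$\dot m=-j\theta[(|m|^2+2|v|^2-1)m+v^2m^*]-m+h,$$

$$\dot v=-j\theta[(|v|^2+2|m|^2-1)v+m^2v^*].$$

With $v=\sqrt I e^{j\psi}$, $m=e^{j\psi}z$ and z = x + jy, they become

$$\dot z=-z-2j\theta x(I-xz)+e^{-j\psi}h,\qquad \dot I=4\theta Ixy,\qquad \dot\psi=-\theta(I-1+3x^2+y^2). \tag{5}$$

States with z = 0 are antiphase pairs, which rotate without radiating. The state (2) has I = cos²δ, ψ = 0 and z = −j sin δ.

## 3. The stream: description and results

Section i = 1,…,N of the stream holds a volume $c_i=(c_{ki})$ with mean field $m_i=\bar c_i$. The volume obeys (1) with

$$h_i=K_Fm_{i-1}+K_Bm_{i+1},\qquad m_0=m_{N+1}=0. \tag{6}$$

After each time τ = Δt, the last volume leaves, the others advance by one section, and a new volume enters in the state (2). The lifetime of a volume is T = Nτ. The end conditions are not written out in [3], and this is our reading of the algorithm there. By (3), solutions exist for all time.

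One period defines the smooth map

$$\Phi:(c_2(0),\dots,c_N(0))\mapsto(c_1(\tau),\dots,c_{N-1}(\tau)),\qquad c_1(0)=a.$$

A *stationary pattern* is a fixed point of Φ. We write $h_{\rm top}$ for topological entropy.

**Theorem 1 (chaos in every section).** *Let M = 2, N ≥ 2, K_F, K_B > 0 and*

$$\mu=2\sqrt{K_FK_B}\,\cos\frac{\pi}{N+1}<1.$$

*For all but finitely many θ with 2μ|θ| < 1 − μ², there are c, δ₀ > 0 such that the following holds for 0 < δ < δ₀ and τ ≥ τ₀(δ). Put q = ⌊cδ²τ⌋.*

*(a) Each section i < N has a set of q integers with this property. Any array $(\ell_i^n)$, with $\ell_i^n$ in the i-th set, is realized by an orbit on which the pair in section i makes $\ell_i^n$ turns during period n, to the nearest integer.*

*(b) Φ^L has at least $q^{(N-1)L}$ fixed points for every L ≥ 1. In particular, there are at least $q^{N-1}$ stationary patterns.*

*(c) These orbits lie in a compact region 𝓡 with Φ(𝓡) ⊂ 𝓡, and*

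$$h_{\rm top}(\Phi|_{\mathcal R})=(N-1)\log\tau+O(1)\qquad(\tau\to\infty).$$

For any fixed θ, the inequalities on μ hold at all sufficiently weak couplings. Backward coupling is necessary, because Φ^{N−1} is a constant map when K_B = 0.

**Theorem 2 (chaos for any number of oscillators).** *Let M, N ≥ 2, 0 < δ < π and q ≥ 2. There is a nonempty open set of positive parameters (θ, K_F, K_B, τ) for which Φ has a compact forward invariant set with entropy at least log q.*

**Theorem 3 (the long stream).** *Let M, δ, θ, K_F, K_B be arbitrary, and put K = |K_F| + |K_B|.*

*(a) Suppose that ν > 0 satisfies K²e^{2ντ} < 4ν. Set*

$$R=1+\sqrt{2T}\,e^{\nu T},\qquad H=(1+2\sqrt\nu)\,e^{\nu T},\qquad \Gamma=1+e^{-2}|K_F|+e^{2}|K_B|.$$

*If*

$$\tau\Gamma+|\theta|\tau^2R(H+R\Gamma)<2, \tag{7}$$

*then there is exactly one stationary pattern, and every orbit converges to it exponentially.*

*(b) For fixed T and τ = T/N, this is the case for all large N. The profile $u^N((i-1)\tau+t)=c_i(t)$ of the pattern satisfies*

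$$\max_{0\le s\le T}|u^N(s)-u(s)|=O(1/N),$$

*where u solves (4) with g = K_F + K_B − 1 and u(0) = a.*

## 4. Analytical studies

### 4.1. Symbolic dynamics from a large twist

In this subsection |·| is the maximum norm. Let P(ψ,p) be a C¹ map from a neighbourhood of (ψ⁰,p⁰) ∈ ℝ^d × ℝ^d to ℝ^d. Assume that P(ψ⁰,p⁰) = p⁰ and that $J=\partial_\psi P(\psi^0,p^0)$ is invertible.

**Lemma 1.** *There are r, ε ∈ (0,1), depending only on P, with the following property. Let W be a compact convex subset of a Euclidean space, and let*

$$D=\{|\psi-\psi^0|\le r\}\times\{|p-p^0|\le\varepsilon\}\times W.$$

*Suppose that a map Φ, in coordinates (ψ mod 2π, p, w), has on D a continuous lift (ψ′,p′,w′) with*

$$w'\in W,\qquad |p'-P(\psi,p)|\le\varepsilon,\qquad |\psi'-\sigma p'|\le C_1, \tag{8}$$

*where |σ| ≥ 2(C₁ + |ψ⁰| + 1)/ε. Put*

$$\mathcal A=\{\ell\in\mathbb Z^d:\ |2\pi\ell/\sigma-p^0|\le\varepsilon/2\}.$$

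*Then every sequence (ℓⁿ) in 𝒜 is realized by an orbit Xⁿ ∈ D with ψ′(Xⁿ) = ψⁿ⁺¹ + 2πℓⁿ. A sequence of period L is realized by a fixed point of Φ^L. The entropy is at least d log⌊ε|σ|/2π⌋.*

*Proof.* Let Λ be a local Lipschitz constant of P in p. Choose r, and then ε, so small that

$$|\psi-\psi^0-J^{-1}(P(\psi,p^0)-p^0)|\le r/2\quad\text{for }|\psi-\psi^0|\le r,\qquad \|J^{-1}\|(\Lambda+2)\varepsilon\le r/2.$$

Take a sequence of period L. Define a continuous map on D^L, with indices modulo L, by

$$\psi^n\mapsto\psi^n-(\sigma J)^{-1}\big(\psi'(X^n)-\psi^{n+1}-2\pi\ell^n\big),$$

$$p^{n+1}\mapsto \mathrm{proj}\,p'(X^n),\qquad w^{n+1}\mapsto w'(X^n).$$

Here proj is the nearest-point projection onto the cube |p − p⁰| ≤ ε.

By (8), the vector (ψ′ − ψⁿ⁺¹ − 2πℓⁿ)/σ differs from p′ − p⁰ by at most ε. It therefore differs from P(ψⁿ,p⁰) − p⁰ by at most (Λ+2)ε. So the map sends D^L into itself, and Brouwer's theorem gives a fixed point.

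At this point ψ′(Xⁿ) = ψⁿ⁺¹ + 2πℓⁿ. Hence |p′(Xⁿ) − 2πℓⁿ/σ| ≤ ε/2, so the projection is inactive and we have a true orbit. Arbitrary sequences follow by compactness.

Since r < π, the symbol is a continuous function on the compact forward invariant set formed by all such orbits. This set factors onto the full shift on 𝒜. Finally, 𝒜 is a product of d sets, each containing at least ⌊ε|σ|/2π⌋ integers. ∎

### 4.2. Proof of Theorem 1

Use the variables (5) in each section. Constants C do not depend on δ or τ.

**Step 1: decay of the pulse.** Up to a remainder $O(|I_i-1|+|z_i|^2)z_i$, the field obeys

$$\dot z_i=-z_i-2j\theta x_i+(\mathcal Cz)_i, \tag{9}$$

$$(\mathcal Cz)_i=K_Fe^{j(\psi_{i-1}-\psi_i)}z_{i-1}+K_Be^{j(\psi_{i+1}-\psi_i)}z_{i+1}.$$

Let ρ = √(K_F/K_B) and $\langle z,z'\rangle=\sum_i\rho^{-2i}\mathrm{Re}(z_i^*z_i')$. For any phases, 𝒞 is isometrically equivalent to the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries √(K_FK_B). Its norm is therefore μ.

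Put Sz = x/μ + jμy and V = ⟨Sz,z⟩. Then

$$2\langle Sz,\mathcal Cz\rangle\le\mu(\|Sz\|^2+\|z\|^2)=(1+\mu^2)V.$$

The first two terms of (9) contribute $-2V-4\theta\mu\sum_i\rho^{-2i}x_iy_i\le(-2+2\mu|\theta|)V$ to the derivative of V. Thus, however the phases vary, (9) gives

$$\dot V\le-4\gamma V,\qquad 4\gamma=1-\mu^2-2\mu|\theta|>0.$$

For the full equation, $\dot V\le-2\gamma V$ as long as all |I_i − 1| and |z_i| are small.

Define

$$\mathcal R=\{|z_i|\le\delta^2,\ \ |I_i-1|\le C_0\,i\,\delta^2,\ \ \psi_i\text{ arbitrary};\ \ 2\le i\le N\}.$$

For small δ, a continuity argument shows that solutions starting in 𝓡 satisfy

$$|z(t)|\le C\delta e^{-\gamma t},\qquad |I_i(t)-I_i(0)|\le C\delta^2, \tag{10}$$

with C independent of C₀. Take C₀ ≥ C + 1, and take τ so large that Ce^{−γτ} ≤ δ. Then Φ(𝓡) ⊂ 𝓡.

**Step 2: the kick and the twist.** By (5) and (10), $\dot\psi_i=O(\delta^2)$. Therefore, as δ → 0, z/δ converges on bounded time intervals to the solution ẑ of (9) with constant phases, ψ₁ = 0 and ẑ(0) = (−j,0,…,0). The convergence is uniform on 𝓡, and (10) controls the tails.

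Put $p_i=(I_i-1)/\delta^2$. As δ → 0 and τ → ∞, uniformly on 𝓡,

$$p_i(\tau)=p_i(0)+Q_i(\psi)+o(1),\qquad Q_i(\psi)=2\theta\int_0^\infty\mathrm{Im}\,\hat z_i^2\,dt. \tag{11}$$

Here ψ = (ψ₂,…,ψ_N) is the vector of initial phases, and p₁(0) → −1.

Next put $\chi_i=\psi_i+\theta t(I_i-1)$. Then

$$\dot\chi_i=4\theta^2tI_ix_iy_i-\theta(3x_i^2+y_i^2). \tag{12}$$

By (10), χ_i changes by O(δ²). Hence

$$\psi_i(\tau)=\sigma p_i(\tau)+\psi_i(0)+O(\delta^2),\qquad \sigma=-\theta\delta^2\tau. \tag{13}$$

**Step 3: the kick has full rank.** Let ψ⁰ = (π/8,…,π/8). Let J be the matrix $\partial Q_i/\partial\psi_l$ at ψ⁰, with 1 ≤ i ≤ N−1 and 2 ≤ l ≤ N.

With constant phases, (9) is a real linear system whose matrix B is stable and affine in θ. The matrix $Y=\int_0^\infty\hat z\hat z^{\mathsf T}dt$ is the unique solution of $BY+YB^{\mathsf T}=-\hat z(0)\hat z(0)^{\mathsf T}$. So Q is analytic in (θ,ψ), and det J is a rational function of θ on the interval 2μ|θ| < 1 − μ². It suffices to show that this function does not vanish identically.

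Put $\hat m_i=e^{j\psi_i}\hat z_i$ and $\zeta_i=e^{2j\psi_i}$. Then

$$\dot{\hat m}_i=(\mathcal L\hat m)_i-j\theta(\hat m_i+\zeta_i\hat m_i^*),\qquad (\mathcal Lm)_i=-m_i+K_Fm_{i-1}+K_Bm_{i+1}.$$

The entries $G_{il}(t)$ of $e^{t\mathcal L}$ are positive for t > 0, because K_F, K_B > 0. They decay exponentially, because μ < 1. Expansion in θ gives

$$\hat m_i=-jG_{i1}(t)-\theta\sum_l(1-\zeta_l)\int_0^tG_{il}(t-s)G_{l1}(s)\,ds+O(\theta^2).$$

Substitute this in $Q_i=2\theta\int\mathrm{Im}(\zeta_i^*\hat m_i^2)\,dt$ and use ζ₁ = 1. We obtain

$$Q_i=2\theta\alpha_i\sin2\psi_i+O(\theta^2)\quad(i\ge2),\qquad Q_1=4\theta^2\sum_{l\ge2}\beta_l(1-\cos2\psi_l)+O(\theta^3),$$

where

$$\alpha_i=\int_0^\infty G_{i1}^2\,dt>0,\qquad \beta_l=\int_0^\infty G_{11}(t)\int_0^tG_{1l}(t-s)G_{l1}(s)\,ds\,dt>0.$$

By analyticity these expansions may be differentiated in ψ.

Divide the first row of J by θ² and the other rows by θ, and let θ → 0. In the limit, each row i ≥ 2 has a single nonzero entry, 4α_i cos(π/4), in the column of ψ_i. The first row has the nonzero entry 8β_N sin(π/4) in the remaining column, that of ψ_N. The limit matrix is thus invertible, and det J has only finitely many zeros. We exclude these values of θ, which include θ = 0.

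**Step 4: symbolic dynamics.** Set p₁ = p₁⁰ = −1, and for 1 ≤ i < N define

$$P_{i+1}(\psi,p)=p_i+Q_i(\psi),\qquad p^0_{i+1}=p^0_i+Q_i(\psi^0).$$

Apply Lemma 1 with d = N−1 and W = {|z_i| ≤ δ², 2 ≤ i ≤ N}. The numbers r and ε do not depend on δ or τ, and D ⊂ 𝓡 if C₀ was chosen large enough.

Eqs. (10), (11) and (13) give (8), with C₁ = 3, for small δ and large τ. The lemma yields (a), (b) and the lower bound in (c), with c = ε|θ|/2π.

**Step 5: the upper bound.** Consider variations (dz,dI,dχ) along a solution starting in 𝓡, so that dψ = dχ − θt dI.

The part of the equation for dz that is linear in dz is a small perturbation of (9), and it does not increase V(dz). By (5) and (12), all remaining coefficients of the variational system are at most C(1+t)|z(t)|. This function is integrable by (10). Gronwall's inequality for V(dz) + |dI|² + |dχ|² shows that the derivative of (z,I,χ)(τ) with respect to the initial state is bounded uniformly in τ.

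Since ψ(τ) = χ(τ) − θτ(I(τ) − 1), the matrix DΦ is a bounded matrix plus a matrix of rank at most N−1 and norm O(τ). So all exterior powers of DΦ have norm at most Cτ^{N−1} on 𝓡.

Ruelle's inequality [14] states that the entropy of an invariant measure of a C¹ map of a compact manifold is at most the mean sum of its positive Lyapunov exponents. It applies here after Φ is modified away from 𝓡. With the variational principle, it gives $h_{\rm top}(\Phi|_{\mathcal R})\le(N-1)\log\tau+\log C$. ∎

### 4.3. Proof of Theorem 2

The mean ā of the state (2) is nonzero. Indeed, the symmetry φ → −φ gives

$$\mathrm{Im}\,\bar a=-\overline{\cos\varphi\,\sin(\delta\cos\varphi)}<0.$$

Put

$$b_i=\sqrt{\tfrac2{N+1}}\,\sin\tfrac{\pi i}{N+1},\qquad \omega=\cos\tfrac{\pi}{N+1},\qquad g_0=\frac1{\sqrt2\,\omega}.$$

Fix β > 0. For large ρ and small λ > 0, choose

$$\kappa=\frac{1+\lambda}{2\omega},\qquad K_F=\kappa\rho,\qquad K_B=\frac\kappa\rho,\qquad e^{\lambda\tau}=g_0\rho,\qquad \theta=\frac{2\beta\lambda}{g_0^2b_N^4\rho^{2N}}.$$

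All limits below are taken as ρ → ∞ and λ → 0. Note that τ → ∞ and θτ → 0.

**Step 1: one period.** Write $m_i=\rho^{i-1}e^{\lambda t}Z_i$ and $c_{ki}=m_i+w_{ki}$. Let Z(0) and w(0) range over a fixed bounded set. Since $\bar w_i=0$,

$$\overline{|c|^2c}=|m|^2m+2m\overline{|w|^2}+m^*\overline{w^2}+\overline{|w|^2w}.$$

So, while Z and w stay bounded,

$$\dot Z_i=(L_0Z)_i-j\theta|m_i|^2Z_i+O(\theta), \tag{14}$$

$$\theta|m_i|^2=2\beta\lambda\,e^{2\lambda(t-\tau)}\rho^{2(i-N)}b_N^{-4}|Z_i|^2. \tag{15}$$

Here $(L_0Z)_i=\kappa(Z_{i-1}+Z_{i+1})-(1+\lambda)Z_i$, with $Z_0=Z_{N+1}=0$. This matrix is symmetric, and its kernel is spanned by the unit vector b. Its other eigenvalues are below a negative constant −γ that depends only on N.

The first two terms of (14) do not increase the Euclidean norm, so |Z(t)| ≤ |Z(0)| + O(θτ).

The logarithmic derivative of $\max_k|w_{ki}|$ is at most $C\theta(1+|m_i|^2+\max_k|w_{ki}|^2)$, with an absolute constant C. By (15), its integral over the period is o(1) for i < N. For i = N it is at most $C\beta b_N^{-4}\sup|Z|^2+o(1)$.

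A continuity argument therefore confirms that Z and w stay bounded. Moreover, for i < N the size of w_i grows by a factor of at most 1 + o(1).

Decompose Z = Ab + Z^⊥ with Z^⊥ orthogonal to b. By (14) and (15), $|Z^\perp(t)|\le C(e^{-\gamma t}+\lambda)$. Projecting (14) on b gives

$$\dot A=-2j\beta\lambda\,e^{2\lambda(t-\tau)}|A|^2A+r(t),\qquad \int_0^\tau|r|\,dt=O(\lambda+\rho^{-2}+\theta\tau).$$

Consequently

$$A(\tau)=A(0)e^{-j\beta|A(0)|^2}+o(1),\qquad Z^\perp(\tau)=o(1). \tag{16}$$

**Step 2: the shift.** After the shift, the new values are $Z_{i+1}(0)=g_0Z_i(\tau)$ and Z₁(0) = ā. Introduce coordinates (ξ,η) by

$$Z_{i+1}(0)=g_0\xi b_i+\eta_i\quad(1\le i<N),\qquad \sum_{i<N}b_i\eta_i=0.$$

Since $\sum_{i<N}b_ib_{i+1}=\omega$, we have A(0) = α + ξ/√2 + O(|η|), where α = b₁ā ≠ 0. By (16),

$$\xi'=\Big(\alpha+\frac{\xi}{\sqrt2}\Big)\exp\Big(-j\beta\Big|\alpha+\frac{\xi}{\sqrt2}\Big|^2\Big)+O(|\eta|)+o(1),\qquad \eta'=o(1). \tag{17}$$

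The leading term is an Ikeda map.

**Step 3: symbolic dynamics.** Write $\xi=\sqrt p\,e^{j\psi}$ and $P(\psi,p)=|\alpha+\sqrt{p/2}\,e^{j\psi}|^2$. At p⁰ = 2|α|² and ψ⁰ = arg α + π/2, we have P = p⁰ and $\partial_\psi P=-2|\alpha|^2\ne0$.

Restrict P to a neighbourhood on which α + ξ/√2 is nonzero and has a continuous argument of modulus less than 2π. Let

$$W=\{|\eta|\le\eta_0;\ \ \bar w_i=0,\ \ |w_{ki}|\le i+1\ \ (2\le i\le N)\}.$$

The injected volume satisfies $|w_{k1}|\le2$.

First choose β so large that Lemma 1, with σ = −β and C₁ = 8, provides at least q symbols. Then choose η₀ small. Finally take ρ large and λ small. By Step 1 and (17), the conditions (8) hold with strict inequalities. They persist under small changes of (θ, K_F, K_B, τ), because D is compact. Lemma 1 completes the proof. ∎

### 4.4. Proof of Theorem 3

At time t of a period, the volume in section i has age $s_i=(i-1)\tau+t$. The age of a given volume is continuous across shifts. Derivatives of maxima are understood as upper right derivatives.

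**Step 1: an absorbing set.** Let $U=\max_ie^{-2\nu s_i}E_i$. Since |m_i|² ≤ E_i, we have $|h_i|\le Ke^{\nu\tau}e^{\nu s_i}\sqrt U$. By (3),

$$\dot U\le-\big(2\nu-\tfrac12K^2e^{2\nu\tau}\big)U,$$

and the bracket is positive. A shift replaces U by at most max(U,1). So U ≤ 1 from some time on. After that time,

$$|m_i|\le e^{\nu s_i},\qquad |h_i|\le2\sqrt\nu\,e^{\nu s_i},\qquad |f_i|\le H.$$

For any volume injected later, the identity in (3) gives, over its whole life,

$$\int|f|^2ds\le1+\int|h|^2ds<2e^{2\nu T}.$$

The first inequality in (3) and the Cauchy–Schwarz inequality then give $|c_k|\le R$.

Let 𝒦 be the set of states whose entire future satisfies $|c_{ki}|\le R$ and $|f_i|\le H$. It is compact and forward invariant, and every orbit enters it.

**Step 2: contraction.** Take two solutions c and c′ starting in 𝒦. For each oscillator put d = c − c′, p = |c|² − |c′|² and Δf = f − f′. Exactly,

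$$\dot d=-j\theta(|c|^2-1)d-j\theta pc'+\Delta f,\qquad \dot p=2\,\mathrm{Re}(d^*f+c'^*\Delta f).$$

Set λ = 2/τ and

$$X=\max_{k,i}e^{-\lambda s_i}|d_{ki}|,\qquad Y=\max_{k,i}e^{-\lambda s_i}|p_{ki}|.$$

Then $e^{-\lambda s_i}|\Delta f_i|\le\Gamma X$, and so

$$\dot X\le(\Gamma-\lambda)X+|\theta|RY,\qquad \dot Y\le2(H+R\Gamma)X-\lambda Y.$$

Condition (7) says precisely that there is a number β with

$$\frac{|\theta|R}{\lambda}<\beta<\frac{\lambda-\Gamma}{2(H+R\Gamma)}.$$

For this β, the quantity X + βY decays at a fixed exponential rate. It does not increase at a shift, because both solutions receive the same new volume. It also defines a metric on 𝒦 that is equivalent to the Euclidean one. Thus Φ is a contraction of 𝒦, which proves (a).

**Step 3: the limit profile.** Fix T and any ν > K²/4. Then R, H and Γ do not depend on N, and both conditions in (a) hold for large N.

The profile is continuous, because the pattern is a fixed point. It satisfies

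$$\dot u^N_k+F(u^N_k)=-\bar u^N(s)+K_F\bar u^N(s-\tau)+K_B\bar u^N(s+\tau),$$

where terms with arguments outside [0,T] are omitted. By Step 1, u^N is bounded and Lipschitz uniformly in N.

The right side therefore equals $(K_F+K_B-1)\bar u^N(s)+r(s)$, where r = O(τ) on [τ, T−τ] and r = O(1) on the two end intervals. Hence $\int_0^T|r|\,ds=O(\tau)$, and Gronwall's inequality proves (b). ∎

## 5. Discussion and conclusions

Start from any parameters covered by Theorem 1 or 2, and increase N at fixed lifetime, as was done in [3]. The stream passes from positive entropy to a single globally attracting pattern. A transition of the kind reported there is therefore a proved property of the model.

The criterion (7) covers the long stream actually computed in [3], for which θ = 4, τ = 0.02 and N = 150. Let |K_F|, |K_B| ≤ 0.7, the largest coupling quoted in the text of that paper, and take ν = 1/2. Then

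$$K^2e^{2\nu\tau}\le1.96\,e^{0.02}<2,\qquad R<12,\qquad H<11,\qquad \Gamma<6.3.$$

The left side of (7) is less than 0.126 + 0.0192·86.6 < 1.8. So at these parameters the stream settles to one and the same pattern from every initial state, for every M and δ.

The results also change the interpretation of that pattern. As N → ∞ it becomes a finite piece of an orbit of one volume with gain K_F + K_B − 1. By Proposition 1, this flow has zero entropy on compact invariant sets, however irregular the piece may look. When K_F + K_B = 1, the limit profile is constant.

Spatial chaos, in the sense of a number of stationary patterns exponential in the length of the stream, occurs instead at slow injection. In [3] the time profile of the radiation was seen to simplify as Δt grows. Theorem 1 shows, for M = 2, that simple short pulses can conceal an entropy per period that grows without bound. Its lower bounds also hold for every even M if each volume is injected as two equal bunches, since such states form an invariant subspace.

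The theorems have three limitations.

1. Chaos is established in the topological sense. We do not prove that the symbolic sets, or the many stationary patterns, are attracting.
2. The thresholds in Theorem 1 depend on N, and Theorem 2 uses small θ and strongly asymmetric coupling.
3. The particular short stream computed in [3], with M = 12, N = 10, θ = 2 and Δt = 1, lies outside both chaos theorems. Whether it has positive entropy remains open.
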